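\documentclass[reqno,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Limiting absorption principle at all energies]{Limiting absorption principle at all energies and absence of eigenvalues on asymptotically Minkowski spacetimes}
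\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the wave operator, with a decaying potential, on a null non-trapping asymptotically Minkowski spacetime. The perturbation of the metric may be large and of long range. We prove that there are no non-zero eigenvalues, so that the limiting absorption principle holds at every non-zero energy. If the potential decays faster than $|x|^{-2}$, the spectrum is purely absolutely continuous, and in spacetime dimension at least three the limiting absorption principle also holds at the zero energy, with the optimal weight. We also show that a time function assumed in earlier work always exists, and that the Feynman propagators of G\'erard and Wrochna have a massless limit.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq1$ and $d=n+1$. We write the points of $\re^d$ as $x=(t,y)\in\re\times\re^n$ and the Minkowski metric as $g_0=-dt^2+dy^2$. For $k\in\re$, the class $S^k$ consists of the smooth functions on $\re^d$ with $|\pa^\alpha a(x)|\leq C_\alpha\jap{x}^{k-|\alpha|}$, where $\jap{x}=(1+|x|^2)^{1/2}$.

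\begin{defn}
We say that a Lorentzian metric $g$ on $\re^d$ is asymptotically Minkowski if, for some $\mu>0$, the entries of its inverse satisfy $g^{jk}-g_0^{jk}\in S^{-\mu}$.
\end{defn}

For such a metric and a real potential $V\in S^{-\mu}$, we study
\[
P=-\Box_g+V\qquad\text{on }L^2(\re^d;|g|^{1/2}dx).
\]
Under the null non-trapping condition recalled below, $P$ is essentially self-adjoint on $C_c^\infty(\re^d)$ by the work of Vasy \cite{V} and Nakamura--Taira \cite{NT}. Its closure is again denoted by $P$. The boundary values of the resolvent at the energy $-m_0^2$ play the role of the Feynman and anti-Feynman propagators of a field of mass $m_0$.

Taira \cite{T} proved the limiting absorption principle for $P$ outside the set $\{0\}\cup\sigma_{pp}(P)$, and showed that the non-zero eigenvalues form a discrete subset of $\re\setminus\{0\}$. He excluded negative eigenvalues when $\mu>1$ and a suitable time function exists. He left open the absence of eigenvalues in general and the limiting absorption principle at the zero energy. (For short-range Lorentzian scattering spaces, absence of eigenvalues is stated in \cite{V}; see the discussion in \cite[\S1.3]{T}.) Mizutani \cite{Mi} solved both problems for small perturbations of $g_0$ with $n\geq2$, and excluded eigenvalues whenever a certain commutator is uniformly elliptic. He also recorded that the existence of non-negative eigenvalues for general asymptotically Minkowski metrics is undecided even for $\mu>1$ \cite[Remark 1.6]{Mi}. The massless Feynman inverse of Gell-Redman--Haber--Vasy \cite{GHV} is likewise constructed for small perturbations. The more recent works \cite{BDG,MV} allow other asymptotic structures, but they concern positive masses.

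We remove these restrictions.
\begin{itemize}
\item We exclude all non-zero eigenvalues, of either sign, for every $\mu>0$.
\item We prove the limiting absorption principle at the zero energy with no smallness condition.
\item We construct the time function assumed in \cite{GW1,GW2,T}, and obtain the massless limit of the propagators defined there.
\end{itemize}

\subsection{Main results}

Let $p(x,\xi)=g^{jk}(x)\xi_j\xi_k$, with repeated indices summed, and let $(x(\sigma),\xi(\sigma))$ denote an integral curve of its Hamilton vector field $H_p$.

\begin{ass}[Null non-trapping condition]\label{A}
Every integral curve with $p=0$ and $\xi\neq0$ satisfies $|x(\sigma)|\to\infty$ as $|\sigma|\to\infty$.
\end{ass}

The next two conditions are used only at the zero energy and at large positive energies, respectively.

\begin{ass}\label{B}
$V\in S^{-2-\mu'}$ for some $\mu'>0$. (For instance, $V$ may be any multiple of the scalar curvature.)
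\end{ass}

\begin{ass}\label{C}
The conclusion of Assumption \ref{A} holds for every integral curve with $\xi\neq0$.
\end{ass}

Put $\co_\pm=\{\pm\Im z>0\}$ and
\[
R_s(z)=\jap{x}^{-s}(P-z)^{-1}\jap{x}^{-s},\qquad z\in\co\setminus\re .
\]
Continuity of $R_s$ always refers to the operator norm on $L^2$.

\begin{thm}\label{main}
Suppose that Assumption \ref{A} holds.

\noindent$(i)$ $P$ has no non-zero eigenvalue. For $s>1/2$, the function $R_s$ extends from $\co_\pm$ to a locally H\"older continuous function on $\overline{\co_\pm}\setminus\{0\}$, and
\begin{equation}\label{high}
\|R_s(z)\|\leq C|z|^{-1/2}\qquad\text{for }\Re z\leq-1.
\end{equation}

\noindent$(ii)$ Under Assumption \ref{B}, the spectrum of $P$ is purely absolutely continuous.

\noindent$(iii)$ Under Assumption \ref{B} and for $n\geq2$, we have, for every $\Lambda\in\re$,
\begin{equation}\label{unif}
\sup_{z\notin\re,\ \Re z\leq\Lambda}\|\jap{x}^{-1}(P-z)^{-1}\jap{x}^{-1}\|<\infty .
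\end{equation}
For $s>1$, the function $R_s$ extends to a locally H\"older continuous function on all of $\overline{\co_\pm}$. In particular $\jap{x}^{-s}(P\mp i0)^{-1}\jap{x}^{-s}$ exist.

\noindent$(iv)$ If Assumption \ref{C} also holds, then \eqref{high} is valid for all $|z|\geq1$, and $\Lambda=\infty$ is allowed in $(iii)$.
\end{thm}

\begin{rem}
The hypotheses at the zero energy are sharp, even for $g=g_0$. Write $P_0=\pa_t^2-\Delta_y$.
\begin{itemize}
\item With $u=\jap{x}^{-d}\in L^2$ and $V=-u^{-1}P_0u\in S^{-2}$, we have $(P_0+V)u=0$. Hence $\mu'=0$ is not allowed in Assumption \ref{B}.
\item By scaling, the weight in \eqref{unif} cannot be replaced by $\jap{x}^{-s}$ with $s<1$.
\item If $n=1$, $f\in C_c^\infty$ and $\int f\neq0$, then $\Im(f,(P_0-i\nu)^{-1}f)$ diverges logarithmically as $\nu\downarrow0$.
\end{itemize}
\end{rem}

\begin{rem}
Given the absence of non-zero eigenvalues, the continuity statement in $(i)$ also follows from \cite[Theorem 1.1]{T}. Our proof does not use that theorem. The small perturbations in \cite{Mi} are not required to decay, and non-decaying perturbations are not covered here.
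\end{rem}

Our second result shows that Assumption \ref{A} is a condition on the causal structure alone.

\begin{thm}\label{time}
For an asymptotically Minkowski metric, the following are equivalent.

\noindent$(a)$ Assumption \ref{A} holds.

\noindent$(b)$ $(\re^d,g)$ is globally hyperbolic.

\noindent$(c)$ There is a smooth function $\tilde t$ with everywhere timelike gradient such that $\tilde t-t\in C_c^\infty(\re^d)$.
\end{thm}

The implication $(b)\Rightarrow(c)$ was conjectured by G\'erard and Wrochna \cite[\S4.1]{GW1}, who proved the equivalence of $(a)$ and $(b)$ in the presence of such a time function. Our proof of $(a)\Rightarrow(b)$ uses a criterion of Geroch in the way Hintz and Vasy \cite[\S5]{HV} used it for Lorentzian scattering metrics. A related causal condition is verified for a class of radiative metrics in \cite[Appendix B]{MV}.

For $\mu>1$ and $m_0>0$, let $(P+m_0^2)^{-1}_{\overline F}$ be the anti-Feynman propagator of \cite{GW1,GW2}, with the conventions of \cite{T}.

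\begin{cor}\label{Fey}
Suppose that Assumption \ref{A} holds and $\mu>1$. Then $(P+m_0^2)^{-1}_{\overline F}=(P+m_0^2-i0)^{-1}$ on $\mathcal S(\re^d)$. If moreover $n\geq2$ and Assumption \ref{B} holds, then for each $s>1$ there is $\vartheta>0$ such that
\[
\big\|\jap{x}^{-s}\big((P+m_0^2)^{-1}_{\overline F}-(P-i0)^{-1}\big)\jap{x}^{-s}\big\|\leq Cm_0^{\vartheta},\qquad 0<m_0\leq1 .
\]
\end{cor}

Theorem \ref{main} $(iii)$ and this corollary answer the first question in \cite[\S1.1]{Mi} for large perturbations.

\subsection{Outline of the proof}\mbox{}

\noindent\textbf{Limiting absorption principle.} The antisymmetric operator
\begin{equation}\label{L0}
L_0=X_0+\tfrac{n-1}{2},\qquad X_0=-t\pa_t+y\cdot\pa_y,
\end{equation}
satisfies $[P_0,L_0]=-2\Delta$, where $\Delta$ is the Euclidean Laplacian on $\re^d$. Regularized versions of $L_0$ are the conjugate operators of \cite{T,Mi}. For a large perturbation, $[P,L_0]$ has no sign in a compact region. No antisymmetric correction can make its principal symbol positive if a spacelike geodesic is closed.

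We therefore give up antisymmetry, and look for $L$ such that $L^*(P-\lambda)+(P-\lambda)L$ is strictly positive. Adding a compactly supported timelike vector field to $L_0$ makes the second order part positive. An operator of finite rank then removes the remaining compact error, provided that $P-\lambda$ has no kernel in the energy space. Mourre's differential inequality \cite{Mo}, in the form used for weakly conjugate operators \cite{BM,ABG}, still works for such $L$.

\noindent\textbf{Absence of eigenvalues.} For $\lambda>0$, the equation $(P-\lambda)u=0$ has exponentially growing and decaying modes, so energy estimates exclude only those solutions which decay at a large exponential rate. The method of Froese and Herbst \cite{FH} gives the decay $e^{-\alpha|x|}$ for a small $\alpha>0$. The point is that $\alpha$ depends only on $\lambda$, and not on $g$ or $V$. The class of our operators is Lorentz invariant, so the same decay holds in every inertial frame. Combining two opposite boosts gives decay in $t$ at an arbitrarily large exponential rate. For decay rates and their dependence on the direction in elliptic problems, see Herbst--Skibsted \cite{HS}.

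\subsection{Future works}

We do not determine the wave front set of the kernel of $(P\mp i0)^{-1}$, and we do not compare these operators with the inverses of \cite{GHV}. We also leave open the growth of $R_s(\lambda\pm i0)$ as $\lambda\to+\infty$ when spacelike geodesics are trapped.

\subsection{Notation}

The norm and the inner product of $L^2(\re^d,dx)$ are $\|\cdot\|$ and $(\cdot,\cdot)$; the latter is linear in the second slot. We write $D=-i\pa$, and $\nabla$ is the Euclidean gradient on $\re^d$. For $\kappa\geq0$, let $\cH_\kappa$ be the Hilbert space with norm
\[
\|u\|_{(\kappa)}^2=\|\nabla u\|^2+\|\jap{x}^{-1}u\|^2+\kappa^2\|u\|^2 .
\]
The space $C_c^\infty$ is dense in $\cH_\kappa$, and $\cH_\kappa=H^1(\re^d)$ for $\kappa>0$. We denote by $\Psi_c^k$ the pseudodifferential operators of order $k$ and type $(1,0)$ whose Schwartz kernels have compact support. We fix $\chi\in C_c^\infty(\re^d;[0,1])$, equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$, and put $\chi_R(x)=\chi(x/R)$.

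\section{Preliminary}

Until the end of Section \ref{secev} we suppose that Assumption \ref{A} holds. We decrease $\mu$ so that $\mu\leq1$, and so that $\mu\leq\mu'$ when Assumption \ref{B} is in force. Multiplication by $|g|^{1/4}$ is unitary onto $L^2(\re^d,dx)$ and commutes with the weights. After conjugating by it, we may assume that
\begin{equation}\label{Pform}
P=D_jg^{jk}D_k+W,\qquad W=V+|g|^{-1/4}\pa_j\big(g^{jk}\pa_k|g|^{1/4}\big).
\end{equation}
Thus $W\in S^{-\mu}$, and $W\in S^{-2-\mu}$ under Assumption \ref{B}. Essential self-adjointness means that $D(P)=\{u\in L^2\mid Pu\in L^2\}$.

\begin{lem}\label{mult}
Let $Q=D_ja^{jk}D_k+U$ have smooth real coefficients with $a^{jk}=a^{kj}$, and put $a=a^{jk}\xi_j\xi_k$. Let $L=X+h$, where $X$ is a real vector field and $h$ is a real function, and put $w=L+L^*=2h-\dv X$. Then for $u\in C_c^\infty$,
\begin{equation}\label{multid}
2\Re(Lu,Qu)=\int\big(m^{jk}\pa_j\bar u\,\pa_ku+b|u|^2\big)dx,
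\end{equation}
where the real symmetric matrix $(m^{jk})$ and the function $b$ are given by
\[
m:=m^{jk}\xi_j\xi_k=H_a(X\cdot\xi)+wa,\qquad b=wU-XU-\pa_j(a^{jk}\pa_kh).
\]
It is enough that $h$ be smooth and $X$ locally Lipschitz.
\end{lem}

\begin{proof}
Integration by parts gives
\begin{align*}
2\Re\int a^{jk}\pa_j(X\bar u)\pa_ku&=\int\big(2a^{jl}\pa_lX^k-Xa^{jk}-a^{jk}\dv X\big)\Re(\pa_j\bar u\,\pa_ku),\\
2\Re\int a^{jk}\pa_j(h\bar u)\pa_ku&=\int\big(2h\,a^{jk}\pa_j\bar u\,\pa_ku-\pa_j(a^{jk}\pa_kh)|u|^2\big),\\
2\Re\int U(L\bar u)u&=\int(wU-XU)|u|^2 .
\end{align*}
The sum of these identities is \eqref{multid}.
\end{proof}

The next lemma extends such identities beyond test functions.

\begin{lem}\label{approx}
Let $Q=D_ja^{jk}D_k+U+Q_c$, where $a^{jk}\in S^0$ and $U\in C^\infty$ are complex-valued and $Q_c\in\Psi_c^2$. If $u\in\cH_\kappa$ and $\jap{x}Qu\in L^2$, then there are $u_k\in C_c^\infty$ with $\|u_k-u\|_{(\kappa)}\to0$ and $\|\jap{x}Q(u_k-u)\|\to0$.
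\end{lem}

\begin{proof}
For large $R$ we have $[Q_c,\chi_R]=0$, and hence
\[
\jap{x}\,|[Q,\chi_R]u|\leq C1_{\{R\leq|x|\leq2R\}}\big(|\nabla u|+\jap{x}^{-1}|u|\big).
\]
So we may assume that $u$ has compact support. Let $J_\delta$ be a Friedrichs mollifier. On functions supported in a fixed compact set, $[Q,J_\delta]$ is uniformly bounded from $H^1$ to $L^2$, and it tends to zero on smooth functions. Therefore $QJ_\delta u\to Qu$ in $L^2$, with supports in a fixed compact set.
\end{proof}

Fix $\tilde t$ as in Theorem \ref{time}, whose proof in Section \ref{sectime} is independent of the rest of the paper. Let $Y=g^{jk}(\pa_k\tilde t)\pa_j$. Then $Y\tilde t<0$, and the quadratic form $2(Y\cdot\xi)^2-(Y\tilde t)p$ is positive definite, as one sees in an orthonormal frame adapted to $Y$. As $|x|\to\infty$, these two quantities tend to $-1$ and $|\xi|^2$. Also, the first derivatives of $Y$ and $g^{jk}$ lie in $S^{-1-\mu}$.

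For a vector field $X$, let $m_X$ and $w_X$ be the quantities in Lemma \ref{mult} with $a=p$ and $h=0$. If $X=\phi(\tilde t)Y$, then
\[
m_X=\phi'\big(2(Y\cdot\xi)^2-(Y\tilde t)p\big)+\phi\,m_Y,\qquad w_X=-\phi'\,Y\tilde t+\phi\,w_Y .
\]
Hence there are $c_0,C_0>0$ such that, whenever $\phi\geq0$ and $\phi'\geq0$,
\begin{equation}\label{energy}
\min\Big(\frac{m_X}{|\xi|^2},\,w_X\Big)\geq c_0\phi'(\tilde t)-C_0\jap{\tilde t}^{-1-\mu}\phi(\tilde t).
\end{equation}

\section{Limiting absorption principle}

By a \emph{multiplier} we mean an operator
\[
L=L_0+\beta+L_c,\qquad\beta\in\re,\quad L_c\in\Psi_c^1,\quad L_c+L_c^*\in\Psi_c^0,
\]
with $L_0$ as in \eqref{L0}. The operator $B=L+L^*$ is bounded on $L^2$, and
\begin{equation}\label{Lbound}
\|\jap{x}^{-1}Lu\|\leq C\|u\|_{(0)} .
\end{equation}
For $\lambda\in\re$, define the symmetric operators
\[
M_\lambda=L^*(P-\lambda)+(P-\lambda)L=M_0-\lambda B,\qquad M_\lambda^{(2)}=L^*M_\lambda+M_\lambda L .
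\]
We apply Lemma \ref{mult} to $L_0+\beta$, and use $L_c^*P+PL_c=[P,L_c]+(L_c+L_c^*)P\in\Psi^2_c$. This gives
\begin{equation}\label{Mform}
M_\lambda=-2\Delta+2\beta(P_0-\lambda)+D_jr^{jk}D_k+r_0+Q_2+\lambda Q_0 ,
\end{equation}
where $r^{jk}\in S^{-\mu}$, $r_0=2\beta W-X_0W$ and $Q_k\in\Psi_c^k$ do not depend on $\lambda$. In the same way, $M^{(2)}_\lambda$ is the sum of $-4\beta^2\lambda$, an operator $D_ja^{jk}D_k$ with $a^{jk}\in S^0$, a function in the same symbol class as $W$, and an element of $\Psi_c^2+\lambda\Psi_c^0$. Consequently
\begin{equation}\label{Mbound}
|(v,M_\lambda u)|+|(v,M^{(2)}_\lambda u)|\leq C\|v\|_{(\kappa)}\|u\|_{(\kappa)}
\end{equation}
holds uniformly in $\lambda\in\re$ if $\kappa=\jap{\lambda}^{1/2}$. It also holds with $\kappa=0$ if $\beta=0$, $|\lambda|\leq1$ and Assumption \ref{B} is satisfied.

Theorem \ref{main} rests on the two propositions below, which are proved in the following subsections.

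\begin{prop}\label{pos}
In each of the following cases there are a multiplier $L$ and $c>0$ such that
\begin{equation}\label{strict}
(u,M_\lambda u)\geq c\|u\|_{(\kappa)}^2\qquad\text{for }\lambda\in J,\ u\in H^1 .
\end{equation}

\noindent$(a)$ $\kappa=\jap\lambda^{1/2}$, and $J$ is a small interval around a given $\lambda_0\neq0$, or $J=(-\infty,-\Lambda]$ with $\Lambda$ large.

\noindent$(b)$ Assumption \ref{C} holds, $\kappa=\jap\lambda^{1/2}$, and $J=[\Lambda,\infty)$ with $\Lambda$ large.

\noindent$(c)$ Assumption \ref{B} holds, $n\geq2$, $\kappa=0$, and $J$ is a small interval around $\lambda_0=0$. In this case we can take $\beta=0$.
\end{prop}

\begin{prop}\label{res}
Let $J$ be as in Proposition \ref{pos} and $J_+=\{z\in\co_+\mid\Re z\in J\}$.

\noindent$(i)$ In the cases $(a)$ and $(b)$, let $1/2<s\leq1$. Then $\|R_s(z)\|\leq C\jap{\Re z}^{-1/2}$ on $J_+$. If $J$ is bounded, $R_s$ is uniformly H\"older continuous on $J_+$.

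\noindent$(ii)$ In the case $(c)$, $R_1$ is bounded on $J_+$, and $R_s$ is uniformly H\"older continuous on $J_+$ for $s>1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By taking adjoints, it suffices to consider $\co_+$. In $(i)$ we may assume $s\leq1$. Proposition \ref{res} $(i)$ gives the H\"older continuous extension near each non-zero real point. By Stone's formula, the spectrum of $P$ in $\re\setminus\{0\}$ is then purely absolutely continuous. In particular, there is no non-zero eigenvalue.

The half-line $(-\infty,-1]$ is covered by finitely many of the intervals $J$. Together with $\|R_s(z)\|\leq|\Im z|^{-1}$, this gives \eqref{high}. For $(ii)$ it remains to exclude the eigenvalue zero, which is done in Lemma \ref{zeroev}. Parts $(iii)$ and $(iv)$ follow from the same covering argument, with the intervals of the cases $(c)$ and $(b)$ included.
\end{proof}

\subsection{Construction of the multiplier}

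We first make the second order part of $M_\lambda$ positive.

\begin{lem}\label{Z}
There is a smooth, real, compactly supported vector field $Z$ with $\dv Z\leq1/2$ such that, for $|\beta|\leq1/2$ and $L=L_0+\beta+Z$,
\begin{equation}\label{Garding}
(u,M_\lambda u)\geq\tfrac12\|\nabla u\|^2+\int\big(wW-(X_0+Z)W-\lambda w\big)|u|^2dx,\qquad w=2\beta-\dv Z .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{mult}, we only have to arrange that $m\geq\frac12|\xi|^2$. The contribution of $L_0+\beta$ to $m$ is
\begin{equation}\label{far}
H_p(X_0\cdot\xi)+2\beta p\geq(1-C_1\jap{x}^{-\mu})|\xi|^2 .
\end{equation}
Let $\phi(\sigma)=\exp\big(K\int_0^\sigma\jap{\sigma'}^{-1-\mu}d\sigma'\big)$ with $K=2C_0/c_0$, and let $X_1=\phi(\tilde t)Y$. This vector field is bounded. By \eqref{energy}, $w_{X_1}\geq0$ and $m_{X_1}\geq c\jap{\tilde t}^{-1-\mu}|\xi|^2$. For $Z=N\chi_RX_1$ we have
\[
m_Z=N\chi_Rm_{X_1}+O(N/R)|\xi|^2,\qquad -\dv Z=N\chi_Rw_{X_1}+O(N/R).
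\]
Choose $R_0$ such that $C_1\jap{x}^{-\mu}\leq1/4$ for $|x|\geq R_0$. Next choose $N$ such that $Nm_{X_1}\geq C_1|\xi|^2$ for $|x|\leq R_0$. Finally choose $R\geq R_0$ so large that both terms $O(N/R)$ are at most $1/4$ in absolute value.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pos}]
By \eqref{Mbound}, it is enough to consider $u\in C_c^\infty$.

\emph{Large negative energies.} Take $\beta=1/2$ in Lemma \ref{Z}. Then $w\geq1/2$, so for $\lambda<0$,
\[
(u,M_\lambda u)\geq\tfrac12\|\nabla u\|^2+(|\lambda|/2-C)\|u\|^2 .
\]
This is \eqref{strict} for $\lambda\leq-\Lambda$.

\emph{A neighborhood of $\lambda_0$.} If $\lambda_0\neq0$, we take $\beta=-\frac12\sgn\lambda_0$, $\cH=H^1$ and $\omega=\jap{x}^{-\mu/2}$. Then $-\lambda_0w=|\lambda_0|$ outside a compact set. In the case $(c)$, we take $\beta=0$, $\cH=\cH_0$ and $\omega=\jap{x}^{-1-\mu/2}$. Since then $d\geq3$, Hardy's inequality gives $\|u\|_{(0)}\leq C\|\nabla u\|$. In both cases, \eqref{Garding} yields constants $c,C_2>0$ with
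\begin{equation}\label{modcpt}
(u,M_{\lambda_0}u)\geq2c\|u\|_{\cH}^2-C_2\|\omega u\|^2 .
\end{equation}
Moreover, $\omega:\cH\to L^2$ is compact and $P-\lambda_0:\cH\to\cH^*$ is bounded.

Let $f_1,f_2,\dots\in C_c^\infty$ be dense in $\cH$. We claim that for some $k$,
\begin{equation}\label{claim}
C_2\|\omega u\|^2\leq c\|u\|_\cH^2+2k\sum_{j\leq k}|(f_j,(P-\lambda_0)u)|^2\qquad\text{for all }u\in\cH .
\end{equation}
Otherwise, for every $k$ there is a unit vector $u_k$ violating \eqref{claim}. A subsequence converges weakly to some $u\in\cH$. By compactness, $C_2\|\omega u\|^2\geq c$. On the other hand, $(f_j,(P-\lambda_0)u_k)=O(k^{-1/2})$ for each $j$, so that $(P-\lambda_0)u=0$. This contradicts Proposition \ref{unique}, whose proof does not use the present section.

Put $\Pi=k\sum_{j\leq k}f_j(f_j,\cdot)$. The operator $\Pi(P-\lambda_0)$ has a kernel in $C_c^\infty(\re^{2d})$, so adding it to $L$ produces another multiplier with the same $\beta$. This adds $2(P-\lambda_0)\Pi(P-\lambda_0)$ to $M_{\lambda_0}$. By \eqref{modcpt} and \eqref{claim}, the new multiplier satisfies $(u,M_{\lambda_0}u)\geq c\|u\|_\cH^2$. Finally, $M_\lambda=M_{\lambda_0}-(\lambda-\lambda_0)B$, and $B$ is a bounded form on $\cH$; in the case $(c)$ this holds because $B\in\Psi^0_c$. Hence \eqref{strict} holds for $\lambda$ near $\lambda_0$.

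\emph{Large positive energies.} We use the standard escape function (\cite[Lemma 3.5 and Remark 3.10]{T}; see also \cite[Lemma 7.2]{Ch}). Under Assumption \ref{C}, for $0<\delta<\mu/2$ there is a real symbol $a$ with $|\pa_x^\alpha\pa_\xi^{\alpha'}a|\leq C_{\alpha\alpha'}\jap{x}^{-|\alpha|}\jap\xi^{-|\alpha'|}$ and
\[
H_pa\geq c\jap{x}^{-1-\delta}\jap\xi-C .
\]
We have $H_p\jap\xi=O(\jap{x}^{-1-\mu}\jap\xi^2)$. Hence, for large $K$, the symbol $a_1=\jap\xi e^{Ka}$ satisfies $H_pa_1\geq c'\jap{x}^{-1-\delta}|\xi|^2-C'\jap\xi$. Put $a_2=N\chi_Ra_1$. Using \eqref{far} with $\beta=-1/2$, and choosing $N$ and then $R$ as in Lemma \ref{Z}, we obtain
\[
H_p(X_0\cdot\xi+a_2)-p\geq\tfrac12|\xi|^2-C\jap\xi .
\]
Let $A_2\in\Psi_c^1$ be symmetric with principal symbol $a_2$, and let $L=L_0-\frac12+iA_2$. Then $B=-1$, and G\aa rding's inequality gives
\[
(u,M_\lambda u)\geq\tfrac14\|\nabla u\|^2+(\lambda-C)\|u\|^2 .\qedhere
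\]
\end{proof}

\subsection{The regularized resolvent}

Let $z=\lambda+i\nu\in J_+$ and $0<\e\leq1$, and define
\[
T=T_\e(z)=P-z-i\e M_\lambda:H^1\to H^{-1}.
\]
By \eqref{strict},
\[
-\Im(u,Tu)\geq\nu\|u\|^2+c\e\|u\|_{(\kappa)}^2 .
\]
By the Lax--Milgram theorem, $T$ has an inverse $G=G_\e(z)$, which depends smoothly on $(\e,\lambda,\nu)$. For $f\in C_c^\infty$, put
\[
u=Gf,\qquad v=G^*f,\qquad F=(f,Gf).
\]
The last inequality, and its counterpart for $T^*$, give
\begin{equation}\label{apriori}
\nu\big(\|u\|^2+\|v\|^2\big)+c\e\big(\|u\|_{(\kappa)}^2+\|v\|_{(\kappa)}^2\big)\leq2|F| .
\end{equation}
Here and below, the constants do not depend on $z\in J_+$, $\e$ or $f$.

Fix $z$ and let $\e\to0$. By \eqref{apriori}, $u$ stays bounded in $L^2$ and $\e^{1/2}u$ stays bounded in $H^1$. So every weak limit of $u$ in $L^2$ solves $(P-z)u=f$ in the sense of distributions. By essential self-adjointness,
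\begin{equation}\label{limit}
\lim_{\e\to0}(f,G_\e(z)f)=(f,(P-z)^{-1}f).
\end{equation}

The derivatives of $G$ are
\begin{equation}\label{deriv}
\pa_\e G=iGM_\lambda G,\qquad\pa_\nu G=iG^2,\qquad\pa_\lambda G=G(1-i\e B)G .
\end{equation}

\begin{lem}\label{key}
We have $|(v,M_\lambda u)|\leq C\e^{-1/2}\|\jap{x}f\|\,|F|^{1/2}+C|F|$.
\end{lem}

\begin{proof}
On $C_c^\infty$ we have the identity
\[
M_\lambda=L^*T+TL+i\nu B+i\e M^{(2)}_\lambda .
\]
Lemma \ref{approx} applies to $T$ and $u$, and to $T^*$ and $v$. By \eqref{Lbound} and \eqref{Mbound}, we may pass to the limit along the approximating sequences. This gives
\[
(v,M_\lambda u)=(Lv,f)+(f,Lu)+i\nu(v,Bu)+i\e(v,M_\lambda^{(2)}u).
\]
The first two terms are bounded by $C\|\jap{x}f\|(\|u\|_{(0)}+\|v\|_{(0)})$. The last two are bounded by $C\nu\|u\|\|v\|+C\e\|u\|_{(\kappa)}\|v\|_{(\kappa)}$. Now apply \eqref{apriori}.
\end{proof}

The norm of an operator is at most twice its numerical radius. So, to prove Proposition \ref{res}, it suffices to estimate $(f,(P-z)^{-1}f)$ for $f\in C_c^\infty$ with $\|\jap{x}^sf\|\leq1$.

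\begin{proof}[Proof of Proposition \ref{res} $(i)$]
Here $\kappa\geq1$. For $0<\e\leq1/\kappa$, put $f_\e=\chi(\e\kappa x)f$. Then
\[
\|\jap{x}f_\e\|+\kappa^{-1}\|\pa_\e f_\e\|\leq C(\e\kappa)^{s-1}.
\]
Define $u$, $v$ and $F=F(\e,z)$ with $f_\e$ in place of $f$. By \eqref{deriv},
\[
\pa_\e F=(\pa_\e f_\e,u)+(v,\pa_\e f_\e)+i(v,M_\lambda u).
\]
Since $\|u\|\leq\kappa^{-1}\|u\|_{(\kappa)}$, and likewise for $v$, Lemma \ref{key} and \eqref{apriori} give
\begin{equation}\label{di}
|\pa_\e F|\leq C\kappa^{s-1}\e^{s-3/2}|F|^{1/2}+C|F| .
\end{equation}
At $\e=1/\kappa$ we have $|F|\leq\|u\|\leq C\kappa^{-1/2}|F|^{1/2}$, that is, $|F|\leq C/\kappa$. Also
\[
\int_0^{1/\kappa}\kappa^{s-1}\e^{s-3/2}d\e=C\kappa^{-1/2}.
\]
Gronwall's inequality for $|F|^{1/2}$ therefore gives $|F(\e,z)|\leq C/\kappa$ for all $0<\e\leq1/\kappa$. Since $f_\e=f$ for small $\e$, the required bound follows from \eqref{limit}.

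If $J$ is bounded, we may run the same argument with $\kappa=1$, so that $f_\e$ does not depend on $z$. Then \eqref{di} gives $|F(\e,z)-F(0+,z)|\leq C\e^{s-1/2}$. By \eqref{deriv} and \eqref{apriori}, $|\nabla_zF|\leq C\|u\|\|v\|\leq C/\e$. Thus
\[
|F(0+,z)-F(0+,z')|\leq C\big(\e^{s-1/2}+\e^{-1}|z-z'|\big).
\]
For $|z-z'|\leq1$, the choice $\e=|z-z'|^{2/(2s+1)}$ gives the H\"older exponent $(2s-1)/(2s+1)$.
\end{proof}

\subsection{The zero energy}

\begin{proof}[Proof of Proposition \ref{res} $(ii)$]
Now $\kappa=0$, $\beta=0$ and $d\geq3$. Let $\|\jap{x}f\|\leq1$, with $f$ independent of $\e$. Lemma \ref{key} gives
\[
|\pa_\e F|\leq C\e^{-1/2}|F|^{1/2}+C|F| .
\]
At $\e=1$ we have $|F|\leq\|u\|_{(0)}\leq C|F|^{1/2}$. Gronwall's inequality and \eqref{apriori} yield
\begin{equation}\label{zerobd}
|F|\leq C,\qquad|F(\e,z)-F(0+,z)|\leq C\e^{1/2},\qquad\|u\|_{(0)}+\|v\|_{(0)}\leq C\e^{-1/2}.
\end{equation}
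By \eqref{limit}, $R_1$ is bounded on $J_+$.

For the H\"older continuity we need to bound $u$ and $v$ in $L^2$. Fix $0<\delta<\min(\mu,\frac12,s-1)$, and let $\|\jap{x}^sf\|\leq1$. We compare $T$ with the Fourier multiplier $T^0=P_0-z+2i\e\Delta$, whose symbol is
\[
T^0(\xi)=g_0^{jk}\xi_j\xi_k-z-2i\e|\xi|^2 .
\]
We have $|T^0(\xi)|\geq2\e|\xi|^2$ and $|T^0(\xi)|\geq|z|-3|\xi|^2$. Hence
\begin{equation}\label{T0}
|T^0(\xi)|\geq\tfrac{\e}{3}(|\xi|^2+|z|)\geq\tfrac\e3|\xi|^{1+\delta}|z|^{(1-\delta)/2}.
\end{equation}

By \eqref{Pform} and \eqref{Mform}, $T-T^0$ is the sum of an operator $D_ja^{jk}D_k$ with $a^{jk}\in S^{-\mu}$, a function in $S^{-2-\mu}$, and an element of $\Psi_c^2$. These are uniformly bounded in $\e$ and $z$. Since $T^0u=f-(T-T^0)u$, we find for $\varphi\in\mathcal S(\re^d)$ that
\begin{align*}
|(\varphi,T^0u)|&\leq C(1+\|u\|_{(0)})\big(\|\jap{x}^{-\delta}\nabla\varphi\|+\|\jap{x}^{-1-\delta}\varphi\|\big)\\
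&\leq C\e^{-1/2}\big\||D|^{1+\delta}\varphi\big\| .
\end{align*}
The second step uses \eqref{zerobd} and Hardy's inequality $\||x|^{-\sigma}\varphi\|\leq C\||D|^\sigma\varphi\|$ for $0\leq\sigma<d/2$, with $\sigma=\delta$ and $\sigma=1+\delta$. By duality,
\[
\big\||\xi|^{-1-\delta}T^0(\xi)\hat u\big\|\leq C\e^{-1/2}.
\]
Now \eqref{T0} gives $\|u\|\leq C\e^{-3/2}|z|^{(\delta-1)/2}$. The same argument applies to $v$.

By \eqref{deriv}, it follows that $|\nabla_zF|\leq C\e^{-3}|z|^{\delta-1}$. We integrate this along the segment from $z$ to $z'$ and use \eqref{zerobd}:
\[
|F(0+,z)-F(0+,z')|\leq C\big(\e^{1/2}+\e^{-3}|z-z'|^\delta\big).
\]
For $|z-z'|\leq1$, the choice $\e=|z-z'|^{2\delta/7}$ gives the H\"older exponent $\delta/7$.
\end{proof}

\section{Absence of embedded eigenvalues}\label{secev}

This section proves the uniqueness statement used in Proposition \ref{pos}.

\begin{prop}\label{unique}\mbox{}

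\noindent$(i)$ If $\lambda\in\re\setminus\{0\}$, $u\in H^1$ and $(P-\lambda)u=0$, then $u=0$.

\noindent$(ii)$ Suppose that $n\geq2$ and Assumption \ref{B} holds. If $u\in\cH_0$ and $Pu=0$, then $u=0$.
\end{prop}

Both parts are reduced to the following weighted energy estimate.

\begin{lem}\label{Carl}
Let $\lambda\in\re$, $u\in H^1_{loc}$ and $(P-\lambda)u=0$. If $e^{\gamma t}(|u|+|\nabla u|)\in L^2$ for all $\gamma>0$, then $u=0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{mult} to $Q=D_jg^{jk}D_k+1$ and $L=X=e^{2\gamma\tilde t}Y$. Here $b=w_X$. By \eqref{energy}, for $\gamma\geq C_0/c_0$ and $\varphi\in C_c^\infty$,
\[
2\Re(X\varphi,Q\varphi)\geq c_0\gamma\int e^{2\gamma\tilde t}\big(|\nabla\varphi|^2+|\varphi|^2\big)dx .
\]
The Cauchy--Schwarz inequality gives $\gamma\|e^{\gamma\tilde t}\varphi\|\leq C\|e^{\gamma\tilde t}Q\varphi\|$, with $C$ independent of $\gamma$. This extends to $\varphi=u$ by cutting off and mollifying as in Lemma \ref{approx}, because $e^{\gamma\tilde t}[Q,\chi_R]u\to0$ in $L^2$. Since $Qu=(1+\lambda-W)u$ and $W$ is bounded, taking $\gamma$ large shows that $u=0$.
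\end{proof}

\subsection{Exponential decay at a universal rate}

The next lemma uses neither Assumption \ref{A} nor the relation between $W$ and $V$. Its proof follows the scheme of \cite{FH}.

\begin{lem}\label{decay}
Let $P=D_jg^{jk}D_k+W$, with real coefficients such that $g^{jk}-g_0^{jk}\in S^{-\mu}$ and $W\in S^{-\mu}$. Let $\lambda\in\re\setminus\{0\}$ and $\alpha=|\lambda|^{1/2}/4$. If $u\in H^1$ and $(P-\lambda)u=0$, then $e^{\alpha\jap{x}}(|u|+|\nabla u|)\in L^2$.
\end{lem}

\begin{proof}
Write $r=\jap{x}$. For $\e>0$, put
\[
\Phi=\frac{\alpha r}{1+\e r},\qquad\theta=\frac{\alpha}{r(1+\e r)^2},\qquad v=e^\Phi u\in H^1 .
\]
Then $\nabla\Phi=\theta x$. With $x_k$ the Cartesian coordinates, define
\[
X=g^{jk}x_k\pa_j,\qquad A=X+\tfrac12\dv X,\qquad q=\theta^2g^{jk}x_jx_k .
\]
Conjugating the equation by $e^\Phi$, we obtain
\begin{equation}\label{conj}
Qv=-2\theta Av-(X\theta)v,\qquad Q:=P-\lambda-q .
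\end{equation}

In the rest of the proof, $C$ does not depend on $\e$. We have $X-X_0\in S^{1-\mu}$, $r\theta\leq\alpha$ and $|r\,d\theta/dr|\leq3\theta$. Also $X(g^{jk}x_jx_k)=2|x|^2+O(r^{2-\mu})$. These imply
\begin{equation}\label{qbound}
|X\theta|\leq(3+Cr^{-\mu})\theta,\qquad|q|\leq(1+Cr^{-\mu})\alpha^2,\qquad|Xq|\leq(8+Cr^{-\mu})\alpha^2 .
\end{equation}

Apply Lemma \ref{mult} to $Q$ and $L=A-\frac12\sgn\lambda$, for which $w=-\sgn\lambda$. We get
\[
m\geq(1-Cr^{-\mu})|\xi|^2,\qquad b\geq|\lambda|-|q|-|Xq|-Cr^{-\mu}\geq\tfrac7{16}|\lambda|-Cr^{-\mu}.
\]
For fixed $\e$, the function $r^2\theta$ is bounded, so $\jap{x}Qv\in L^2$ by \eqref{conj}. By Lemma \ref{approx}, the identity \eqref{multid} holds for $v$. On the other hand, \eqref{conj} and \eqref{qbound} give
\[
2\Re(Lv,Qv)\leq\int\theta\big(-4|Av|^2+C|Av||v|+C|v|^2\big)dx\leq C\int r^{-1}|v|^2dx .
\]
Since $\mu\leq1$, we arrive at
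\[
\|\nabla v\|^2+\tfrac7{16}|\lambda|\,\|v\|^2\leq C\int r^{-\mu}\big(|\nabla v|^2+|v|^2\big)dx .
\]
The part of the last integral outside a large fixed ball is absorbed by the left hand side. The part inside the ball is bounded uniformly in $\e$. Thus $\|v\|_{H^1}\leq C$, and the claim follows from Fatou's lemma as $\e\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unique} $(i)$]
Let $\Gamma$ be a Lorentz transformation. The function $u\circ\Gamma^{-1}\in H^1$ solves an equation of the same form with the same $\lambda$. The new coefficients are the matrix $\Gamma g^{-1}(\Gamma^{-1}x)\Gamma^T$ and the function $W(\Gamma^{-1}x)$. They satisfy the hypotheses of Lemma \ref{decay}, because $\Gamma g_0^{-1}\Gamma^T=g_0^{-1}$. The rate $\alpha$ in that lemma depends only on $\lambda$, so
\[
e^{\alpha|\Gamma x|}\big(|u|+|\nabla u|\big)\in L^2\qquad\text{for every }\Gamma .
\]
Let $\Gamma_\pm$ be the boosts in the $(t,y_1)$-plane with rapidities $\pm\sigma$. Then
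\[
\max_\pm|\Gamma_\pm x|\geq\max_\pm|t\cosh\sigma\pm y_1\sinh\sigma|\geq|t|\cosh\sigma .
\]
Hence $e^{\alpha|t|\cosh\sigma}(|u|+|\nabla u|)\in L^2$ for every $\sigma$, and Lemma \ref{Carl} gives $u=0$.
\end{proof}

\subsection{Solutions at the zero energy}

\begin{proof}[Proof of Proposition \ref{unique} $(ii)$]
Let $t_0\geq1$ be so large that the set $\Omega=\{t>t_0\}$ equals $\{\tilde t>t_0\}$ and $\tilde t=t$ there. For $\varphi\in C_c^\infty(\re^d)$, the divergence theorem for the vector field $|\varphi|^2x/|x|^2$ gives
\[
(d-2)\int_\Omega\frac{|\varphi|^2}{|x|^2}dx=-\int_{t=t_0}\frac{t_0|\varphi|^2}{|x|^2}dy-2\Re\int_\Omega\frac{\bar\varphi\,x\cdot\nabla\varphi}{|x|^2}dx .
\]
The boundary term is non-positive, and therefore
\begin{equation}\label{Hardy}
\int_\Omega|x|^{-2}|\varphi|^2dx\leq\frac4{(d-2)^2}\int_\Omega|\nabla\varphi|^2dx .
\end{equation}

Apply Lemma \ref{mult} to $Q=P$ and $L=X=\max(\tilde t-t_0,0)\,Y$. Both $m$ and $b$ vanish outside $\overline\Omega$. In $\Omega$, \eqref{energy} and $W\in S^{-2-\mu}$ give
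\[
m\geq(c_0-C_0t_0^{-\mu})|\xi|^2,\qquad|b|\leq Ct_0^{-\mu}|x|^{-2},
\]
with $C$ independent of $t_0$. By \eqref{Hardy}, if $t_0$ is large enough,
\[
2\Re(X\varphi,P\varphi)\geq\frac{c_0}2\int_\Omega|\nabla\varphi|^2dx .
\]
Since $|X|\leq C\jap{x}$, Lemma \ref{approx} with $\kappa=0$ extends this inequality and \eqref{Hardy} to $\varphi=u$. Thus $u=0$ in $\Omega$.

Integrating $\pa_tu$ from $t_0$, we obtain $\|u(t,\cdot)\|_{L^2(\re^n)}\leq|t-t_0|^{1/2}\|\pa_tu\|$ for $t<t_0$. So $u$ satisfies the hypothesis of Lemma \ref{Carl}, and $u=0$.
\end{proof}

For $n\geq2$, the bound \eqref{unif} already excludes the eigenvalue zero. The following argument includes $n=1$.

\begin{lem}\label{zeroev}
Under Assumption \ref{B}, zero is not an eigenvalue of $P$.
\end{lem}

\begin{proof}
It suffices to show that every $f\in C_c^\infty$ lies in the $L^2$-closure of $P(C_c^\infty)$. By global hyperbolicity, the equation $Pv=f$ has a smooth solution supported in the causal future of the support of $f$ \cite[Chapter 3]{BGP}. Future directed causal vectors satisfy $|\dot x|\leq C\,d\tilde t(\dot x)$. Hence $v$ is supported in a set of the form $\{|x|\leq C(t+C)\}$.

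For large $t$, Poincar\'e's inequality gives $\|v(t,\cdot)\|_{L^2}\leq Ct\|\nabla_yv(t,\cdot)\|_{L^2}$. The energy
\[
E(t)=\int\Big(-g^{tt}|\pa_tv|^2+\sum_{a,b=1}^ng^{y_ay_b}\pa_{y_a}\bar v\,\pa_{y_b}v\Big)dy
\]
is comparable to $\|\nabla v(t,\cdot)\|^2_{L^2}$. The usual energy identity gives
\[
|E'|\leq Ct^{-1-\mu}E+C\|Wv(t,\cdot)\|_{L^2}E^{1/2}\leq Ct^{-1-\mu}E .
\]
So $E$ is bounded. Let $\psi\in C^\infty(\re)$ equal $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Then $\psi(t/R)v\in C_c^\infty$, and for large $R$,
\[
\|P(\psi(t/R)v)-f\|\leq C\big\|R^{-1}|\nabla v|+R^{-2}|v|\big\|_{L^2(R\leq t\leq2R)}\leq CR^{-1/2}.\qedhere
\]
\end{proof}

\section{Time functions and Feynman propagators}\label{sectime}

We use two results from causality theory.
\begin{itemize}
\item A closed, achronal, edgeless set $\Sigma$ is a Cauchy surface if every inextendible null geodesic meets $\Sigma$ and enters both $I^+(\Sigma)$ and $I^-(\Sigma)$ (Geroch \cite{Ge}; see \cite[Theorem 8.3.7]{Wa}).
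\item A globally hyperbolic spacetime carries a smooth function with timelike gradient which increases along future directed causal curves (Bernal--S\'anchez \cite{BS}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{time}]
Choose $R_0$ such that the following hold for $|x|\geq R_0$: the vector $\pa_t$ is timelike; the covector $dt+\omega$ is timelike whenever $|\omega|\leq1/4$; and causal vectors satisfy $|\dot y|\leq2|\dot t|$. The space $\re^d$ is simply connected and the region $\{|x|\geq R_0\}$ is connected. So there is a time orientation for which $\pa_t$ is future directed throughout this region.

$(a)\Rightarrow(b)$. Let $\Sigma=\{t=-R_0-1\}$. A future directed causal curve can cross $\Sigma$ only transversally and in the direction of increasing $t$. Hence it meets $\Sigma$ at most once, and $\Sigma$ is a closed achronal hypersurface without edge.

By $(a)$, an inextendible future directed null geodesic tends to infinity at both ends. Near these ends, $t$ is increasing and $|\dot y|\leq2\dot t$. It follows that $t\to-\infty$ at the past end and $t\to+\infty$ at the future end. So the geodesic crosses $\Sigma$, and in doing so it passes from $I^-(\Sigma)$ to $I^+(\Sigma)$. Thus $\Sigma$ is a Cauchy surface.

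$(b)\Rightarrow(c)$. Let $\tau$ be a function given by \cite{BS}. Replacing it by $\arctan\tau$, we may assume that it is bounded. Let $\mathcal C_x$ be the open convex cone of timelike covectors at $x$ which are positive on future directed causal vectors. Then $d\tau\in\mathcal C_x$ everywhere. By compactness, there is $N>0$ with $dt+Nd\tau\in\mathcal C_x$ for $|x|\leq R_0$. For $R>R_0$, put
\[
\tilde t=t+N\chi_R\tau,\qquad\text{so that}\qquad d\tilde t=(dt+N\tau\,d\chi_R)+N\chi_R\,d\tau .
\]
For $|x|\leq R_0$ we have $d\tilde t=dt+Nd\tau\in\mathcal C_x$. Choose $R$ so large that $|N\tau\,d\chi_R|\leq1/4$. Then for $|x|\geq R_0$, the first summand of $d\tilde t$ lies in $\mathcal C_x$ and the second lies in its closure. So $d\tilde t\in\mathcal C_x$ everywhere.

$(c)\Rightarrow(a)$. On the set $\{p=0\}$, the quantity $|H_p\tilde t|$ is comparable to $|\xi|$, uniformly in $x$. Along a null integral curve, $\tilde t$ is therefore strictly monotone, and
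\[
\Big|\frac{d}{d\sigma}\log|\xi|\Big|\leq C\jap{x}^{-1-\mu}|\xi|\leq C\jap{\tilde t}^{-1-\mu}\Big|\frac{d\tilde t}{d\sigma}\Big| .
\]
Hence $|\xi(\sigma)|$ is bounded above and below. The curve is thus defined for all $\sigma$, and $|\tilde t(x(\sigma))|\to\infty$ as $|\sigma|\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Fey}]
By \cite[Theorem 1.4]{T}, the identity $(P+m_0^2)_{\overline F}^{-1}=(P+m_0^2-i0)^{-1}$ holds on $\mathcal S(\re^d)$ if $\mu>1$, Assumption \ref{A} holds, and there is a time function $\tilde t$ with $\tilde t-t\in C_c^\infty$. Theorem \ref{time} supplies such a function. The estimate then follows from the H\"older continuity of $R_s(\lambda+i0)$ on $[-1,0]$, proved in Theorem \ref{main} $(iii)$.
\end{proof}

\end{document}
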